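\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{assumption}[equation]{Assumption}

\newcommand{\bdy}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Conway spheres for alternating links on surfaces]{Conway spheres for alternating links on surfaces in arbitrary 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Menasco, an essential Conway sphere for a classical alternating link is either visible in the diagram or hidden in one specific way. Purcell and Tsvietkova extended this dichotomy to weakly generalized alternating links under three additional hypotheses. In this paper, we classify the essential Conway spheres of all weakly generalized alternating links. In standard position such a sphere is a square-tiled pillowcase, described by a finite index subgroup of $\ZZ^2$. We prove that this subgroup is an isotopy invariant up to reflection, we determine which pillowcases are essential, and we realize every subgroup by a hyperbolic knot in the 3-sphere. As a consequence, two of the three hypotheses can be removed from the dichotomy, while without the third it fails already for knots alternating on the standard torus.
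\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

A Conway sphere meets a link in four points and cuts it into two tangles. For a prime alternating link in the 3-sphere, the essential Conway spheres can be found from a diagram. Menasco showed that such a sphere, in standard position, meets each side of the projection sphere either in one curve with four punctures, labeled $PPPP$, or in two curves on which punctures alternate with saddles, labeled $PSPS$~\cite{Menasco1984}. Following Thistlethwaite~\cite{Thistlethwaite}, these spheres are called \emph{visible} and \emph{hidden}.

Purcell and Tsvietkova proved the same dichotomy for weakly generalized alternating links, which are alternating on a closed surface $\Pi$ in a 3-manifold $Y$~\cite[Theorem~12.1]{PT}. Their theorem has three additional hypotheses: $\Pi$ is connected, all regions of the diagram are disks, and the hat-representativity satisfies $\hat r(\pi(L),\Pi)>4$.

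In this paper, we classify the essential Conway spheres of weakly generalized alternating links with no additional hypothesis. The visible and hidden spheres turn out to be the first members of an infinite family, all of whose members occur.

\subsection{Pillowcases and their types}
Let $\Lambda$ be a subgroup of $\ZZ^2$ of finite index $n$. The quotient of the square grid in the plane by the half-turns about the points of $\Lambda$ is a sphere tiled by $2n$ squares. We call it the \emph{pillowcase of type $\Lambda$}. Our classification has three parts.

First, every essential Conway sphere can be isotoped into standard position, and the checkerboard surfaces then cut it into a pillowcase of some type $\Lambda$, with $2n-2$ saddles (Theorem~\ref{Thm:Pillowcase}). It is visible when $\Lambda=\ZZ^2$, and hidden when $\Lambda=\{(x,y): x+y \text{ even}\}$.

Second, and conversely, every Conway sphere in standard position is essential, except for the visible spheres that surround a rational tangle diagram (Theorem~\ref{Thm:Essential}).

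Third, the type is an isotopy invariant up to reflection, and standard position minimizes the number of saddles (Theorem~\ref{Thm:Invariance}).

\subsection{The visible--hidden dichotomy}
We show that a pillowcase of any other type contains a compression disk meeting the diagram four times on each side of one component of $\Pi$. Thus the dichotomy holds whenever $\hat r(\pi(L),\Pi)>4$, even if $\Pi$ is disconnected or the regions are not disks (Theorem~\ref{Thm:Dichotomy}).

The remaining hypothesis cannot be dropped, and no finite list of forms can replace the dichotomy. We prove that \emph{every} type $\Lambda$ is the type of an essential Conway sphere for a hyperbolic knot in $S^3$ that has a weakly generalized alternating diagram, with disk regions, on a Heegaard surface (Theorem~\ref{Thm:Realization}). The simplest counterexample to the dichotomy is alternating on the standard torus. Our construction has an explicit genus, but we do not determine the least genus needed for each type.

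\subsection{Earlier work}
For classical alternating links, Menasco proved that hidden spheres are essential~\cite{Menasco1985}. Thistlethwaite described the alternating diagrams of rational tangles, and showed that visibility does not depend on the alternating diagram~\cite{Thistlethwaite}. Hass, Thompson and Tsvietkova refined these results~\cite{HTT}. Theorem~\ref{Thm:Essential} extends the classical criteria for a sphere to be essential, by a different argument.

We use the chunk decomposition of Howie and Purcell~\cite{HP} and a form of the standard position of~\cite{Menasco1984, PT}. Our Euler characteristic count is the combinatorial area formula of~\cite{HP}, and the innermost curve argument of Section~\ref{Sec:Compression} develops those of \cite[Lemma~2]{Menasco1984} and \cite[Section~12]{PT}. The trees in Section~\ref{Sec:Straight} reflect the nonpositive curvature of the checkerboard decomposition, which in the classical case goes back to Aitchison and Rubinstein~\cite{AR}; see also~\cite{SS}. They also reprove the $\pi_1$-injectivity of the checkerboard surfaces, known from~\cite{HP}. For tori, a departure from the classical setting was found by Hayashi~\cite{Hayashi}, who gave an alternating link on a surface whose complement contains an essential torus.

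\subsection{Organization}
Sections~\ref{Sec:WGA} and~\ref{Sec:Standard} review the links, their chunks, and standard position. Types are introduced in Section~\ref{Sec:Pillowcases}, and the dichotomy is proved in Section~\ref{Sec:Compression}. In Section~\ref{Sec:Straight} we determine when a straight curve on a pillowcase meets the checkerboard surfaces minimally. This is applied in Section~\ref{Sec:Essential} to prove the converse and the invariance of type. Section~\ref{Sec:Realization} constructs the examples.

\section{Weakly generalized alternating links and their chunks}\label{Sec:WGA}

We use the setting of \cite{HP, PT}.

\begin{assumption}
Throughout, $Y$ is a compact, orientable, irreducible 3-manifold, and $\Pi$ is a closed orientable surface in its interior, possibly disconnected. The manifold $Y-N(\Pi)$ is irreducible, and $\bdy Y$ is incompressible in it. The link $L\subset N(\Pi)$ has a weakly generalized alternating diagram $\pi(L)$ on $\Pi$, as defined next.
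\end{assumption}

\subsection{The diagram}
Write $\Pi^+$ and $\Pi^-$ for the two sides of $N(\Pi)$. For a component $\Pi_i$ of $\Pi$, let $r^\pm(\pi(L),\Pi_i)$ be the least number of times the diagram meets the boundary of an essential compression disk for $\Pi_i^\pm$ in $Y-N(\Pi)$, or $\infty$ if there is no such disk. The \emph{representativity} $r(\pi(L),\Pi)$ is the least of all these numbers. The \emph{hat-representativity} is
\[ \hat r(\pi(L),\Pi)=\min_i\,\max\{r^+(\pi(L),\Pi_i),\, r^-(\pi(L),\Pi_i)\}. \]
The diagram is \emph{weakly generalized alternating} if the following hold.
\begin{enumerate}
\item It is alternating and checkerboard colorable: each region can be oriented so that every edge of its boundary runs from an undercrossing to an overcrossing.
\item It is weakly prime: if the boundary of a disk $D\subset\Pi_i$ meets the diagram transversely twice, then the diagram meets $D$ in a single arc, or $\Pi_i$ is a sphere and the diagram meets $\Pi_i-D$ in a single arc.
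\item It meets every component of $\Pi$, and every component of $L$ passes through a crossing.
\item $r(\pi(L),\Pi)\geq 4$.
\end{enumerate}
The diagram is \emph{cellular} if all its regions are disks.

We use two known facts: $Y-L$ is irreducible~\cite[Corollary~3.16]{HP}, and $L$ is prime~\cite[Theorem~10.3]{PT}. The second is needed only to show that our examples are hyperbolic.

\subsection{Chunks}
Let $W$ and $\Sigma$ be the white and shaded checkerboard surfaces, and put $X=W\cup\Sigma$. The two surfaces meet along $L$ and along one \emph{crossing arc} at each crossing. The crossing arcs cut $L$ into \emph{segments}, each joining the top of a crossing arc to the bottom of a crossing arc. The segments and crossing arcs cut $X$ into \emph{faces}, one for each region of the diagram.

Cutting $Y$ along $X$ gives a copy of $Y-N(\Pi)$, whose components are the \emph{chunks}. This is the decomposition of \cite[Propositions~3.1 and~3.3]{HP}, except that we do not shrink the segments to ideal vertices. The segments and crossing arcs form a graph $\Gamma^\pm$ on $\Pi^\pm$, with the following properties.
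\begin{enumerate}
\item[(C1)] $\Gamma^\pm$ is a copy of the diagram graph, and its regions are the faces. The vertices of $\Gamma^+$ are the tops of the crossing arcs, and those of $\Gamma^-$ are the bottoms.
\item[(C2)] Each edge consists of one segment and a copy of one crossing arc. Direct it from the segment towards the crossing arc. At each vertex, two opposite edges are incoming, and they end in two copies of the same crossing arc. The other two edges are outgoing.
\item[(C3)] A curve on $\Pi^\pm$ transverse to $\Gamma^\pm$ is crossed by successive edges in alternating directions. In particular, a closed curve meets $\Gamma^\pm$ an even number of times.
\end{enumerate}
Property (C3) restates checkerboard colorability. Note that the directions on $\Gamma^+$ run down every segment and up every crossing arc, while those on $\Gamma^-$ do the reverse. We write $\Gamma$ when the sign is clear.

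\begin{lemma}\label{Lem:Short}
Let $\gamma\subset\Pi^\pm$ be a simple closed curve that meets $\Gamma$ transversely in fewer than four points.
\begin{enumerate}
\item Suppose $\gamma$ bounds a disk $D\subset\Pi^\pm$. If $D$ lies in a sphere, suppose also that some vertex of that sphere lies outside $D$. Then $D\cap\Gamma$ is empty or is a single subarc of an edge.
\item If $\gamma$ bounds a disk in a chunk, then it bounds a disk in $\Pi^\pm$ that meets $\Gamma$ in the empty set or in a single subarc of an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ meets $\Gamma$ twice, (1) is weak primeness. If $\gamma$ misses $\Gamma$ but $D$ does not, then $D$ contains a vertex. Pushing a finger of $\gamma$ across an edge in $D$ then gives a disk that contradicts weak primeness. In (2), the curve bounds a disk in $\Pi^\pm$ because the representativity is at least four. Apply (1) to this disk or, on a sphere, possibly to its complement.
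\end{proof}

\section{Standard position}\label{Sec:Standard}

A \emph{Conway sphere} is a sphere $Z\subset Y$ that meets $L$ transversely in four points. It is \emph{essential} if $Z-L$ is incompressible in $Y-L$; it is then automatically boundary incompressible and not boundary parallel in the link exterior. Isotopies are ambient and preserve $L$ setwise.

In this section $Z$ is a Conway sphere or a torus disjoint from $L$. Suppose $Z$ is transverse to $X$, and in particular misses the ends of the crossing arcs. It meets $L$ in \emph{punctures}, labeled $P$, and meets the crossing arcs in \emph{saddles}, labeled $S$. The set $Z\cap X$ consists of circles and a graph, in which punctures have valence two and saddles have valence four. We call the edges of this graph \emph{sides}. Cutting $Z$ along $X$ gives \emph{pieces}, properly embedded in the chunks. The points where the boundary of a piece meets $\Gamma^\pm$ are its \emph{corners}.

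\begin{definition}
A \emph{bigon} is a disk in a face, bounded by a side of $Z$ and an arc in the interior of one edge of $\Gamma^+$ or of $\Gamma^-$. Its interior may meet $Z$. The surface $Z$ is in \emph{standard position} if it is transverse to $X$, has no bigon, and no circle of $Z\cap X$ bounds a disk in a face.
\end{definition}

For Conway spheres, this corresponds to the normal, meridianal form of \cite{PT}. We include the short existence proof.

\begin{lemma}\label{Lem:Standard}
Let $Z$ be an essential Conway sphere or an incompressible torus in $Y-L$, transverse to $X$. Then $Z$ is isotopic to a surface in standard position with no more saddles.
\end{lemma}

\begin{proof}
Minimize the number of saddles, and then the number of circles. Suppose a circle bounds a disk in a face, and take an innermost one. It also bounds a disk in $Z-L$, and the two disks bound a ball in $Y-L$. Pushing $Z$ across the ball removes the circle and creates no saddles, a contradiction.

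Suppose there is a bigon, and take an innermost one, so that its interior misses $Z$. If its side joins two saddles, pushing $Z$ across it removes both. If its side joins a saddle to a puncture, the same move slides the puncture past the end of the crossing arc and removes the saddle. If its side joins two punctures, the frontier of a neighborhood of the bigon is a compression disk for $Z-L$. Each case is a contradiction.
\end{proof}

\begin{lemma}\label{Lem:Squares}
Let $Z$ be in standard position. If $Z$ is a torus, suppose that it has a saddle. Then every piece of $Z$ is a disk with four corners.
\end{lemma}

\begin{proof}
Let $Z$ have $s$ saddles and $p$ punctures, and write $c(f)$ for the number of corners of a piece $f$. Then $\chi(Z\cap X)=-s$ and $\sum_f c(f)=4s+2p$, so
\[ \sum_f\Bigl(\chi(f)-\frac{c(f)}4\Bigr)=\chi(Z)-\frac p2=0. \]
By Lemma~\ref{Lem:Short}(2), a disk piece with fewer than four corners would give a bigon, or a circle bounding a disk in a face. No piece is a sphere. Hence every term is at most zero, and so every term vanishes. It follows that a piece with a corner is a disk with four corners. The union of these pieces is nonempty, open and closed in $Z$, so it is all of $Z$.
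\end{proof}

From now on we call the pieces \emph{squares}. The sides of a square are alternately white and shaded.

\section{Pillowcases}\label{Sec:Pillowcases}

\begin{definition}
Let $\Lambda\leq\ZZ^2$ have finite index $n$. The \emph{pillowcase} $Z_\Lambda$ is the quotient of $\RR^2$ by the maps $v\mapsto\pm v+2\lambda$, for $\lambda\in\Lambda$. It is a sphere tiled by the images of the unit squares of the integer grid. Its \emph{punctures} are the four images of points of $\Lambda$, and the other vertices are its \emph{saddles}. Horizontal edges are white and vertical edges are shaded.
\end{definition}

There are $2n$ squares and $4n$ edges, hence $2n+2$ vertices, of which $2n-2$ are saddles.

\begin{theorem}\label{Thm:Pillowcase}
A Conway sphere in standard position is isomorphic to $Z_\Lambda$ as a tiled sphere with colored sides. The subgroup $\Lambda$ is unique up to the reflection $(x,y)\mapsto(x,-y)$. Every essential Conway sphere for a weakly generalized alternating link is isotopic to such a sphere.
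\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Squares}, we may make each piece a Euclidean unit square. The angle is $2\pi$ at a saddle and $\pi$ at a puncture. So $Z$ is a Euclidean orbifold with four cone points of order two, and is the quotient of $\RR^2$ by the group generated by the half-turns about the points of a lattice. The tiling lifts to a square grid, in which parallel sides have the same color.

Choose coordinates in which this is the integer grid, white sides are horizontal, and the origin lies over a puncture. The lattice is then a subgroup $\Lambda$ of $\ZZ^2$. Two such choices of coordinates differ by a translation in $\Lambda$ and changes of sign, which gives uniqueness. The last statement is Lemma~\ref{Lem:Standard}.
\end{proof}

We call $\Lambda$ the \emph{type} of $Z$. We record three properties.
\begin{enumerate}
\item[(P1)] The four corners of a square are distinct points of $Z$, since a vertex has a well-defined class in $(\ZZ/2)^2$.
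\item[(P2)] The graph $Z\cap X$ is connected, so only one component $\Pi_i$ of $\Pi$ is involved. The squares with boundary on $\Pi_i^+$ and on $\Pi_i^-$ alternate as on a chessboard, and there are $n$ of each.
\item[(P3)] By (C3), the direction in which $\Gamma^+$ crosses $Z$ at a vertex $(x,y)$ depends only on the parity of $x+y$. The same holds for $\Gamma^-$.
\end{enumerate}

\begin{example}\label{Ex:Diagonal}
Put $\Lambda_n=\{(x,y): x\equiv y \bmod n\}$. If a square has two opposite corners at punctures, then $\Lambda$ contains $(1,1)$ or $(1,-1)$, so $\Lambda=\Lambda_n$ up to reflection. Type $\Lambda_1=\ZZ^2$ consists of two $PPPP$ squares and is the visible sphere. Type $\Lambda_2$ consists of four $PSPS$ squares and is the hidden sphere.

Let $n\geq3$. Then $(1,-1)\notin\Lambda_n$, and exactly two squares have opposite corners at punctures, namely the images of $[0,1]^2$ and $(n,0)+[0,1]^2$. We call them \emph{end squares}; both are labeled $PSPS$. They lie on the same side of $\Pi$ only if $n$ is even, in which case $x+y$ is even at all punctures.

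The squares diagonally opposite to $[0,1]^2$ at its two saddles are centered at $(\frac32,-\frac12)$ and $(-\frac12,\frac32)$. They are not end squares. They are distinct in $Z$, since neither $(2,-2)$ nor $(1,1)$ lies in $2\Lambda_n$. By translation, the same holds at the other end square.
\end{example}

\section{Squares as compression disks}\label{Sec:Compression}

\begin{theorem}\label{Thm:Dichotomy}
Let $Z$ be a Conway sphere in standard position that is neither visible nor hidden. Then every square of $Z$, except possibly the two end squares in type $\Lambda_n$, is an essential compression disk for $\Pi^+$ or $\Pi^-$.

Consequently, if $\hat r(\pi(L),\Pi)>4$, then every essential Conway sphere is isotopic to a visible or a hidden sphere.
\end{theorem}

We prove this by following crossing arcs from one square to the next. Let $Z$ be as in Lemma~\ref{Lem:Squares}. We work on $\Pi^+$; the argument on $\Pi^-$ is identical.

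Start at a corner that is a saddle, and follow $\Gamma$ in its direction along the crossing arc. If we meet another saddle before reaching a vertex, we stop there and call the path a \emph{direct track}. Otherwise we continue through the vertex and down the second copy of the crossing arc, until we reach the other corner on $\Pi^+$ of the saddle where we began. We call this path a \emph{folded track}. It joins two squares that are diagonally opposite at the saddle.

Let $R$ be a component of $\Pi^+$ cut along the boundaries of the squares. By (C3), the corners on $\bdy R$ are alternately \emph{entering} and \emph{leaving}, according to the direction of $\Gamma$. The track from an entering saddle lies in $R$. It ends at a leaving saddle if it is direct, and at an entering saddle if it is folded. Distinct tracks in $R$ are disjoint.

\begin{lemma}\label{Lem:Innermost}
Suppose $R$ is a disk, bounded by the square $Q$. If an entering corner of $R$ is a saddle, then a folded track joins it to the opposite corner of $Q$. If $Z$ is a Conway sphere, both entering corners of $R$ are punctures.
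\end{lemma}

\begin{proof}
A direct track would join two adjacent corners of $Q$. Together with the side between them, it would cut off a disk from $R$. After shrinking this disk slightly, its boundary misses $\Gamma$, and the ends of the edge containing the track lie outside it. By Lemma~\ref{Lem:Short}(1) the disk is a bigon, which is impossible. So the track is folded, and the two entering corners are the same saddle. For a Conway sphere this contradicts (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dichotomy}]
Suppose the boundary of some square bounds a disk in $\Pi^+$. Call such a disk \emph{empty} if its interior misses $Z$. Every such disk contains an empty one. By Lemma~\ref{Lem:Innermost} and Example~\ref{Ex:Diagonal}, the type is $\Lambda_n$ with $n\geq3$, and each empty disk is bounded by an end square and is entered by $\Gamma$ at the punctures. It remains to show that there is no nonempty disk.

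Let $D$ be a minimal nonempty disk, bounded by the square $Q$. The curves inside $D$ bound disjoint empty disks. Call their squares \emph{inner}, and let $R$ be the part of $D$ outside these disks. The saddles of an inner square are entering corners of $R$, and its punctures are leaving corners.

Let $Q_0$ be an inner square, with saddles $s$ and $s'$. Both of their tracks end on $\bdy Q$. Indeed, a direct track ends at a leaving saddle, and inner squares have none. A folded track ends on a square diagonally opposite to $Q_0$, which is not an end square. The two tracks are not both folded, since the two squares opposite to $Q_0$ are distinct.

\emph{Case 1.} For some inner square $Q_0$, one track is folded. Say the track from $s$ passes through the vertex $v$, and the track from $s'$ ends at the corner $u$ of $Q$. On $\bdy Q$ the corner $s$ is entering and $u$ is leaving, so they are joined by a side. The two tracks cut the annulus between $\bdy Q_0$ and $\bdy Q$ into two disks. Let $E$ be the one containing that side.

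The graph $\Gamma$ passes from $\bdy E$ into the interior of $E$ only twice: at a puncture $P$ of $Q_0$, and along an outgoing edge at $v$. By Lemma~\ref{Lem:Short}(1), applied to a slightly smaller disk, this edge runs from $v$ to $P$ inside $E$. So the side $sP$ of $Q_0$, the crossing arc from $s$ to $v$, and the segment from $v$ to $P$ bound a disk in a face. Since $v$ is not a vertex of $\Gamma^-$, this disk is a bigon, a contradiction.

\emph{Case 2.} All tracks from inner squares are direct. The two tracks from $Q_0$ use both leaving corners of $Q$, so $Q_0$ is the only inner square. An entering corner of $Q$ cannot be a saddle. Its track cannot be direct, as no leaving saddle is available. It cannot be folded, by (P1) and the fact that the tracks from $s$ and $s'$ are direct. Hence both entering corners of $Q$ are punctures, and $Q$ is the other end square.

Both end squares lie on $\Pi^+$, so $x+y$ is even at all punctures. By (P3), $\Gamma$ crosses $Z$ in the same direction at all of them. But $R$ lies on one side of $Z$, and $\Gamma$ enters $R$ at the punctures of $Q$ and leaves it at those of $Q_0$. This contradiction proves the first statement.

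By (P2), there are $n$ squares on each side of $\Pi_i$. End squares are defined only when $n\geq3$, and there are two of them. So each side has a square that is an essential compression disk, and
\[ r^+(\pi(L),\Pi_i)=r^-(\pi(L),\Pi_i)=4. \]
The second statement now follows from Theorem~\ref{Thm:Pillowcase}.
\end{proof}

\section{Straight curves and checkerboard surfaces}\label{Sec:Straight}

In this section $Z$ is a Conway sphere in standard position, of type $\Lambda$. We do not assume that it is essential.

\subsection{Universal covers}

\begin{lemma}\label{Lem:Faces}
Let $C$ be a chunk, with universal cover $\widetilde C$.
\begin{enumerate}
\item Each face of $C$ is $\pi_1$-injective in $C$.
\item Two faces of $\widetilde C$ have at most one edge in common.
\item Opposite sides of a lifted square of $Z$ lie in distinct faces of $\widetilde C$.
\end{enumerate}
\end{lemma}

\begin{proof}
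Part (1) follows from Lemma~\ref{Lem:Short}(2) and the loop theorem.

For (2), delete the vertices from $C$ and double the result along the shaded faces. The white faces double to a surface $\widehat W$ in the boundary of the double. We claim that $\widehat W$ is incompressible. If not, choose a compression disk that meets the edges minimally, and then meets the shaded faces minimally. By (1) and cut and paste, it meets the shaded faces in arcs only, and there is at least one arc. An outermost arc cuts off a disk in a copy of $C$ whose boundary meets $\Gamma$ twice. By Lemma~\ref{Lem:Short}(2), the white arc of this boundary is parallel into an edge. An isotopy in $\widehat W$ then reduces the number of intersections with edges, a contradiction.

By the loop theorem, the preimage of $\widehat W$ in the universal cover of the double has simply connected components. By (1), this cover is a union of copies of $\widetilde C$. Suppose a white face $F$ and a shaded face $F'$ of $\widetilde C$ share two edges. Then $F$ and its mirror image across $F'$ are glued along both. This gives a loop in the preimage of $\widehat W$ that crosses one of the edges exactly once, which is impossible.

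For (3), suppose two opposite sides lie in one face. By (2), a side between them has both ends on one edge. By (1) that side is homotopic into the edge within its face, so it cuts off a bigon.
\end{proof}

Let $\widetilde M$ be the universal cover of $M=Y-L$. A \emph{wall} is a component of the preimage of $W-L$ in $\widetilde M$. Each wall separates $\widetilde M$, so the walls are dual to a tree.

\begin{lemma}\label{Lem:Trees}
The walls are simply connected. Let $U$ be a component of $\widetilde M$ cut along the walls. Then $U$ consists of universal covers of chunks, with $L$ removed, glued along shaded faces in the pattern of a tree. A wall $\omega$ in $\bdy U$ has at most one face in each of these chunks, and the graph dual to its faces maps isomorphically onto a subtree.
\end{lemma}

\begin{proof}
First let $U$ be the universal cover of a component of $M$ cut along $W$. By Lemma~\ref{Lem:Faces}(1), $U$ is a tree of universal covers of chunks. Let $\omega$ be a component of the part of $\bdy U$ lying over $W$. It is made of simply connected white faces glued along crossing arcs.

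Map the dual graph of $\omega$ to the tree, by sending each white face to its chunk and each crossing arc to the shaded face containing it. By Lemma~\ref{Lem:Faces}(2), this map is locally injective. A locally injective map from a connected graph to a tree is injective. So the dual graph of $\omega$ is a subtree, and $\omega$ is simply connected.

Thus the frontier of a neighborhood of $W$ is $\pi_1$-injective on both of its sides. Consequently the walls are simply connected, and the components of $\widetilde M$ cut along the walls are the spaces $U$ just described.
\end{proof}

\subsection{Taut curves}
Let $\lambda=(p,q)$ be a primitive element of $\Lambda$. A line in $\RR^2-\ZZ^2$ parallel to $\lambda$ projects to a simple closed curve $c_\lambda$ on $Z$, with period $2\lambda$. It meets $W$ in $2|q|$ points and $\Sigma$ in $2|p|$ points. Every essential, nonperipheral simple closed curve in $Z-L$ is isotopic to some $c_\lambda$, and $c_\lambda$ minimizes the intersection with the sides within its isotopy class; see \cite[Section~2.2]{FM} for the classification of these curves.

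Say that $c_\lambda$ is \emph{$W$-taut} if no closed curve freely homotopic to it in $M$ meets $W$ transversely in fewer points. Define \emph{$\Sigma$-taut} in the same way.

\begin{proposition}\label{Prop:Taut}
If $c_\lambda$ is not $W$-taut, then $pq\neq0$, and $\Lambda$ contains $(m,\sgn(pq))$ for some integer $m$ with $0\leq m<|p/q|$.

If $c_\lambda$ is not $\Sigma$-taut, then $pq\neq0$, and $\Lambda$ contains $(\sgn(pq),m')$ for some integer $m'$ with $0\leq m'<|q/p|$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the first statement. Clearly $q\neq0$. After a reflection, assume $p\geq0$ and $q>0$.

Traverse $c_\lambda$ periodically and lift it to $\widetilde M$. This gives a path in the tree dual to the walls. If the path had no backtracking, the corresponding deck transformation would have translation length $2q$, and $c_\lambda$ would be $W$-taut. So some subarc $\alpha$ of the lift lies in a component $U$ and has both ends on the same wall $\omega$.

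In the plane, $\alpha$ crosses a horizontal row of squares $Q_0,\dots,Q_k$ from left to right. It enters through the bottom of $Q_0$ and leaves through the top of $Q_k$. It crosses $k$ vertical lines while rising by one, so
\begin{equation}\label{Eqn:Slope}
k-1<p/q.
\end{equation}
Lift the row, minus its punctures, to $U$. By Lemma~\ref{Lem:Faces}(3), the chunks containing $Q_0,\dots,Q_k$ form a path without backtracking in the tree of $U$.

Call $Q_i$ \emph{low} if its bottom side lies in $\omega$, and \emph{high} if its top side does. Then $Q_0$ is low and $Q_k$ is high. No square is both, since $\omega$ has at most one face in each chunk, while opposite sides lie in distinct faces. In particular $k\geq1$, and so $p>0$.

If the common bottom vertex of $Q_{i-1}$ and $Q_i$ is a saddle, their bottom sides lie in the same wall. The same is true at the top. Let $Q_i$ be the first square that is not low, and let $Q_{j-1}$ be the last square that is not high. Then the bottom left vertex of $Q_i$ and the top left vertex of $Q_j$ are punctures. Since $Q_{i-1}$ is low, it is not high, so $1\leq i\leq j\leq k$. Hence $(j-i,1)\in\Lambda$, and $m=j-i$ satisfies $0\leq m\leq k-1<p/q$.
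\end{proof}

\begin{corollary}\label{Cor:Taut}
If $Z$ is not visible, then every $c_\lambda$ is $W$-taut or $\Sigma$-taut.
\end{corollary}

\begin{proof}
Otherwise Proposition~\ref{Prop:Taut} gives nonnegative integers with $mm'<1$, so one of them is zero. Then $(m,\pm1)$ and $(\pm1,m')$ generate $\ZZ^2$, and $Z$ is visible.
\end{proof}

\section{Essential Conway spheres}\label{Sec:Essential}

\subsection{Recognition}
A Conway sphere with no saddles and only two pieces meets $\Pi$ in a curve $\gamma$ that crosses the diagram four times. A \emph{slide} moves $\gamma$ across a crossing, exchanging its intersections with two adjacent edges there for intersections with the other two. It extends to an isotopy of the sphere. Call $\gamma$ \emph{rational} if a sequence of slides takes it to the boundary of a disk in $\Pi$ that meets the diagram in two disjoint arcs.

\begin{theorem}\label{Thm:Essential}
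A Conway sphere $Z$ in standard position is inessential if and only if it is visible and its curve $\gamma$ is rational.
\end{theorem}

\begin{proof}
If $\gamma$ is rational, slide it to the boundary of a disk containing two arcs. Since the chunks are irreducible, both pieces are parallel to this disk. So $Z$ bounds a trivial tangle and is inessential.

Conversely, let $D$ be a compression disk for $Z-L$. Its boundary is not peripheral, since spheres in $Y$ separate and so cannot meet $L$ once. Thus we may assume $\bdy D=c_\lambda$, with $\lambda=(p,q)$. This curve is null-homotopic. If $q\neq0$, it is not $W$-taut, so $p\neq0$ by Proposition~\ref{Prop:Taut}, and it is not $\Sigma$-taut either. The same holds with the colors exchanged. By Corollary~\ref{Cor:Taut}, $Z$ is visible.

We show that $\gamma$ is rational by induction on $|p|+|q|$. After reflecting and exchanging colors, assume $0<p\leq q$. The surface $W$ is $\pi_1$-injective and meets $Z$ only in arcs, so cut and paste removes all circles from $D\cap W$. Let $\Delta\subset D$ be cut off by an outermost arc. Lift $\Delta$ to $\widetilde M$. The arc $\alpha=\Delta\cap\bdy D$ is as in the proof of Proposition~\ref{Prop:Taut}, and $k=1$ by \eqref{Eqn:Slope}.

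Let $\sigma$ be the common side of $Q_0$ and $Q_1$, and let $F'$ be the lifted shaded face containing it. By Lemma~\ref{Lem:Trees}, the two faces of $\omega$ containing the ends of $\alpha$ meet along a crossing arc $\kappa$, and $\kappa=\omega\cap F'$. By Lemma~\ref{Lem:Faces}(2), in each of the two chunks one end of $\sigma$ lies on the same edge as $\kappa$. One of these edges lies over $\Gamma^+$ and the other over $\Gamma^-$. So the ends of $\sigma$ lie on the two segments adjacent to $\kappa$, and $\sigma$ cuts off from its face a disk $E$ containing exactly one crossing arc.

The arc of $\Delta\cap F'$ that starts on $\alpha$ must end on $\kappa$. Thus $\sigma$ is joined to $\kappa$ by a path whose interior misses $Z$. The other shaded side of $Z$ therefore does not lie in $E$, for it would either separate $\sigma$ from $\kappa$ or form a bigon. Hence we can slide $\gamma$ across this crossing, obtaining a curve $\gamma_1$ and a sphere $Z_1$.

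The curve $c_\lambda$ crosses $\sigma$ exactly $p$ times. Since $p\leq q$, each passage lies in a subarc parallel to $\alpha$ that crosses $W$, then $\sigma$, then $W$, and these subarcs are disjoint. By the description of the edges above, such a subarc passes over the understrand of the crossing and under its overstrand. It therefore slides between the two strands onto $Z_1$, where it meets $\Sigma$ once and misses $W$. So $Z_1$ has a compression disk whose boundary meets $X$ in $2q<2p+2q$ points.

If $Z_1$ is in standard position, $\gamma_1$ is rational by induction. If not, it has a bigon between two punctures. Pushing $\gamma_1$ across an innermost bigon gives a curve that meets the diagram twice and bounds a disk in a chunk. By Lemma~\ref{Lem:Short}(2), that curve bounds a disk in $\Pi$ containing a single arc. Reversing the push, $\gamma_1$ bounds a disk containing two disjoint arcs. In either case $\gamma$ is rational.
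\end{proof}

\subsection{Invariance of type}

\begin{theorem}\label{Thm:Invariance}
Isotopic Conway spheres in standard position have the same type, up to reflection. If an essential Conway sphere has a type of index $n$, then every isotopic sphere transverse to $X$ has at least $2n-2$ saddles.
\end{theorem}

\begin{proof}
The second statement follows from the first and Lemma~\ref{Lem:Standard}.

Let $Z$ and $Z'$ be isotopic, with types $\Lambda$ and $\Lambda'$ of indices $n\geq n'$. We may assume $n\geq2$. The isotopy gives a homeomorphism $Z\to Z'$ that preserves punctures. This lifts to the double branched covers, which are tori, and induces an isomorphism $A\colon\Lambda\to\Lambda'$. The curve $c_\lambda$ on $Z$ is freely homotopic in $M$ to the curve $c_{A\lambda}$ on $Z'$. Extend $A$ linearly, and write
\[ A(p,q)=(p',q')=(a_{11}p+a_{12}q,\ a_{21}p+a_{22}q). \]
Then $|\det A|=n'/n\leq1$.

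Call a rational direction taut if the corresponding curve on $Z$ is. A $W$-taut direction satisfies $|q|\leq|q'|$, and a $\Sigma$-taut direction satisfies $|p|\leq|p'|$. By Proposition~\ref{Prop:Taut}, the horizontal and vertical directions are taut for both colors. Hence $|a_{11}|\geq1$ and $|a_{22}|\geq1$.

The vector $(a_{22},-a_{21})$ maps to $(\det A,0)$. We claim that its direction is $\Sigma$-taut. If $a_{21}=0$, it is horizontal. If $a_{21}\neq0$, it is not $W$-taut, and Corollary~\ref{Cor:Taut} applies. Thus $|a_{22}|\leq|\det A|\leq1$. It follows that $|a_{22}|=1$ and $n=n'$. In the same way $|a_{11}|=1$. After changing the signs of the coordinates on $Z'$, we may assume $a_{11}=a_{22}=1$.

If $a_{12}=a_{21}=0$, then $\Lambda'=\Lambda$. Suppose $a_{21}\neq0$; the case $a_{12}\neq0$ is symmetric. Take a small rational $p$ with $pa_{21}<0$. The vector $(p,1)$ has $|q'|<1$, so its direction is not $W$-taut. Since $|p|<1$, Proposition~\ref{Prop:Taut} gives $(0,1)\in\Lambda$. Therefore $\Lambda=n\ZZ\times\ZZ$.

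This group contains no vector $(\pm1,m')$, so every direction is $\Sigma$-taut. Then $|p|\leq|p+a_{12}q|$ for all rational $p$ and $q$, which forces $a_{12}=0$. Hence $\Lambda'$ contains $A(0,1)=(0,1)$. As $\Lambda'$ has index $n$, it equals $n\ZZ\times\ZZ=\Lambda$.
\end{proof}

\section{Realizing every type}\label{Sec:Realization}

For $\Lambda\leq\ZZ^2$ of finite index $n$, put
\[ d_\pm=\gcd\{x\pm y:(x,y)\in\Lambda\}. \]

\begin{theorem}\label{Thm:Realization}
For every $\Lambda$ there is a hyperbolic knot $K\subset S^3$ with a cellular, weakly generalized alternating diagram on a Heegaard surface $\Pi$ of genus
\[ n-\tfrac12(d_++d_-), \]
and an essential Conway sphere for $K$ in standard position of type $\Lambda$.
\end{theorem}

We begin with the sphere, and build first $\Pi$ and then $K$ around it.

\subsection{The projection surface}
Let $Z=Z_\Lambda$, and let $G\subset Z$ be the image of the grid. Identify a neighborhood of a sphere in $S^3$ with $Z\times[-1,1]$, where $Z=Z\times\{0\}$. The equation
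\begin{equation}\label{Eqn:Layer}
(1+t)\cos\pi(x-y)=(1-t)\cos\pi(x+y)
\end{equation}
is invariant under the maps defining $Z_\Lambda$, so it defines a subset $\Pi_0$ of $Z\times[-1,1]$.

In coordinates centered at any point of $\ZZ^2$, the solution set is the graph of
\[ t=-\tan\pi x\,\tan\pi y \]
over the diamond $|x|+|y|\leq\frac12$. Neighboring graphs are joined along vertical segments over the corners of the diamonds. So $\Pi_0$ is a surface. It meets $Z$ exactly in $G$, it deformation retracts to $G$, and it has a saddle tangency with $Z$ at each saddle of $G$.

For $0<t\leq1$, equation~\eqref{Eqn:Layer} expresses $\cos\pi(x-y)$ as a quantity of absolute value less than one. Hence the level curves vary by an isotopy. At $t=1$ they are the $d_-$ disjoint circles given by $x-y\in\frac12+\ZZ$. Similarly, the level curves for $t<0$ end at the $d_+$ circles given by $x+y\in\frac12+\ZZ$. Fill all these circles with disjoint disks in the two balls outside $Z\times[-1,1]$, and call the resulting closed surface $\Pi$.

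\begin{lemma}\label{Lem:Heegaard}
$\Pi$ is a Heegaard surface of genus $n-\frac12(d_++d_-)$.
\end{lemma}

\begin{proof}
The surface is connected, and
\[ \chi(\Pi)=\chi(G)+d_++d_-=2-2n+d_++d_-. \]
The set $\Pi-Z$ consists of open disks, so the components of $S^3-(Z\cup\Pi)$ are simply connected. Each side of $\Pi$ is made by joining such components along open squares of $Z$, and so has free fundamental group. It is also irreducible, being a submanifold of $S^3$ with connected boundary. Hence it is a handlebody~\cite[Theorem~5.2]{Hempel}.
\end{proof}

\subsection{The diagram}
Draw on $\Pi_0$ the arcs lying over the lines $x=\pm y$ in each centered diamond. At a saddle this gives two arcs that cross once, one with both ends at $t=1$ and one with both ends at $t=-1$. We call this crossing \emph{central}. At a puncture it gives a single arc from $t=1$ to $t=-1$. The arcs cut $\Pi_0$ into disks, one around each edge of $G$. Color these disks as the edges are colored.

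Let $H\subset\Pi$ be the dual graph. It has a vertex at the midpoint of each edge of $G$, a 4-cycle bounding a \emph{central quadrilateral} around each saddle, and one edge at each puncture. The graph $H$ is bipartite. It is also simple: by considering classes modulo $2$, we see that $G$ has no loops, and that a horizontal edge and a vertical edge share at most one vertex.

Outside the central quadrilaterals, $H$ cuts $\Pi$ into $d_++d_-$ disks, which we call \emph{caps}. The boundary of a cap follows a circle of $\bdy\Pi_0$. It is therefore an embedded cycle $u_1\cdots u_{2m}$ of $H$, with $2m\geq4$. Inside the cap, add a cycle $w_1\cdots w_{2m}$, the edges $u_iw_i$, and a vertex joined to $w_2,w_4,\dots,w_{2m}$. This divides $\Pi$ into quadrilaterals. The dual 4-valent graph is a link projection that extends the arcs already drawn.

We now make it a knot projection. If the crossing in a quadrilateral of a cap involves two different components, divide that quadrilateral in two by a new vertex joined to two opposite corners. This replaces the crossing by a clasp, and merges the two components. Repeat until all crossings in caps are self-crossings. No quadrilateral is divided twice.

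The projection in each cap is connected, so it now belongs to one component. For $0<j<d_-$, an arc through the saddle $(j,0)$ joins the two upper caps with $x-y=j\pm\frac12$. The lower caps are joined in the same way, and the arc at a puncture joins an upper cap to a lower one. Hence there is only one component.

Let $\mathcal Q$ be the final quadrangulation. Its graph is simple and bipartite, and by inspection it has the following property.
\begin{enumerate}
\item[($*$)] A vertex in the interior of a cap has at most one neighbor on the boundary of the cap. If two adjacent interior vertices both have such neighbors, these are consecutive on the boundary.
\end{enumerate}

At each central crossing, push the arc over $x=-y$ into $t>0$ and the other arc into $t<0$. The local pictures at the saddles differ by translations that preserve the colors. So the white band twists with the same handedness at all central crossings. Choose every other crossing to have this handedness too. The result is an alternating, checkerboard colorable, cellular diagram of a knot $K$.

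\begin{lemma}\label{Lem:Example}
The diagram of $K$ is weakly generalized alternating, and $Z$ is an essential Conway sphere in standard position of type $\Lambda$.
\end{lemma}

\begin{proof}
A simple closed curve meeting the diagram fewer than four times gives a closed walk of length $0$ or $2$ in $\mathcal Q$. Since $\mathcal Q$ is simple, the curve lies in one region or crosses one edge twice. The regions are disks, so the curve bounds a disk in $\Pi$ that meets the diagram in at most one arc. Thus the diagram is weakly prime and has representativity at least four.

The sphere $Z$ meets $K$ at its four punctures. It passes between the two strands at each central crossing in a single saddle, so $Z\cap X=G$. The two ends of a side are distinct vertices of $G$. They therefore lie on edges of $\Gamma^\pm$ dual to distinct edges of $H$, and there is no bigon. So $Z$ is in standard position of type $\Lambda$.

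If $n\geq2$, then $Z$ is essential by Theorem~\ref{Thm:Essential}. If $n=1$, then $H$ is a 4-cycle, and no quadrilateral has two edges in $H$. So no slide is possible. There are crossings on both sides of $H$, so the curve of $Z$ is not rational, and $Z$ is again essential.
\end{proof}

\subsection{Hyperbolicity}

\begin{lemma}\label{Lem:Hyperbolic}
The knot $K$ is hyperbolic.
\end{lemma}

\begin{proof}
The unknot and torus knots have no essential Conway sphere, since an essential surface with boundary in their Seifert fibered exteriors is a vertical annulus or has longitudinal boundary. By Thurston's theorem~\cite{Thurston}, it suffices to rule out an essential torus $T$.

Put $T$ in standard position. The faces are disks and the chunks are handlebodies, so $T$ has a saddle. By Lemma~\ref{Lem:Squares}, it is tiled by $SSSS$ squares.

Suppose the boundary of some square bounds a disk in $\Pi^\pm$. Take an innermost such disk $R$, bounded by the square $Q$. By Lemma~\ref{Lem:Innermost}, a folded track joins two opposite corners of $Q$. In the ball between $Q$ and $R$, the track and a diagonal of $Q$ bound a disk. In $S^3$ the two halves of the track are identified, and this becomes a disk that meets $T$ in its boundary and meets $K$ once. As in~\cite{Menasco1984}, compressing $T$ along it gives a meridianal annulus. Since $K$ is prime, $T$ is compressible or boundary parallel, a contradiction.

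So the boundary of each square is essential in $\Pi$. It gives a closed walk of length four in $\mathcal Q$. The walk does not backtrack, as there are no bigons, so it is a 4-cycle. By ($*$), a 4-cycle through an interior vertex of a cap lies in that closed cap, and so is inessential. Hence all these 4-cycles lie in $H$.

A saddle of $T$ has corners on all four edges of the diagram at its crossing. So the dual quadrilateral has all its edges in $H$, and the crossing is central. The face containing an edge $\sigma$ of $G$ meets central crossings only at the ends of $\sigma$. If $T$ has a saddle at one end of $\sigma$, the side of $T$ leaving it in this face cannot return to the same crossing arc, as there are no bigons. Therefore the other end of $\sigma$ is also a central crossing at which $T$ has a saddle. Since $G$ is connected, every vertex of $G$ is a saddle. This is absurd, since $G$ has four punctures.
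\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Realization}]
Combine Lemmas~\ref{Lem:Heegaard}, \ref{Lem:Example}, and~\ref{Lem:Hyperbolic}.
\end{proof}

\begin{example}
For $\Lambda=2\ZZ\times\ZZ$ we have $n=2$ and $d_+=d_-=1$. So $K$ is a hyperbolic knot with a cellular, weakly generalized alternating diagram on the standard torus in $S^3$. Its essential Conway sphere consists of four $PPSS$ squares, which are two meridian disks in each solid torus. By Theorem~\ref{Thm:Invariance}, this sphere is not isotopic to a visible or a hidden one. The types $\Lambda_3$ and $\Lambda_4$ also give genus one, with four and six saddles respectively. Thus the hypothesis $\hat r(\pi(L),\Pi)>4$ cannot be removed from Theorem~\ref{Thm:Dichotomy}, even for hyperbolic knots alternating on a torus in the 3-sphere.
\end{example}

\begin{thebibliography}{99}

\bibitem{AR} I.~R. Aitchison and J.~H. Rubinstein, \emph{An introduction to polyhedral metrics of non-positive curvature on 3-manifolds}, Geometry of low-dimensional manifolds, 2 (Durham, 1989), London Math. Soc. Lecture Note Ser. 151, Cambridge Univ. Press, 1990, 127--161.

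\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{HTT} J. Hass, A. Thompson, and A. Tsvietkova, \emph{Tangle decompositions of alternating link complements}, arXiv:1906.06571.

\bibitem{Hayashi} C. Hayashi, \emph{Links with alternating diagrams on closed surfaces of positive genus}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 113--128.

\bibitem{Hempel} J. Hempel, \emph{3-manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{HP} J.~A. Howie and J.~S. Purcell, \emph{Geometry of alternating links on surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2349--2397.

\bibitem{Menasco1984} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{Menasco1985} W. Menasco, \emph{Determining incompressibility of surfaces in alternating knot and link complements}, Pacific J. Math. \textbf{117} (1985), 353--370.

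\bibitem{PT} J.~S. Purcell and A. Tsvietkova, \emph{Standard position for surfaces in link complements in arbitrary 3-manifolds}, Algebr. Geom. Topol. \textbf{26} (2026), 825--862. Numbering follows arXiv:2205.06368.

\bibitem{SS} S. Sakai and M. Sakuma, \emph{Two-parabolic-generator subgroups of hyperbolic 3-manifold groups}, arXiv:2302.11031.

\bibitem{Thistlethwaite} M.~B. Thistlethwaite, \emph{On the algebraic part of an alternating link}, Pacific J. Math. \textbf{151} (1991), 317--333.

\bibitem{Thurston} W.~P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\end{thebibliography}

\end{document}
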